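\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsfonts,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}
\newtheorem*{question}{Question}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\id}{{\sf id}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}

\title[An abstract basin without holomorphic functions]{A univalent self-map of the ball whose abstract basin has no holomorphic functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The abstract basin of a univalent self-map of $\B^q$ fibres canonically over a ball $\B^k$. Arosio asked whether the fibres are always copies of $\C^{q-k}$, and whether the basin is always $\B^k\times\C^{q-k}$. We show that for $q\geq3$ both statements fail for every $k\leq q-2$; they are known to hold for $k\geq q-1$. The basin may even have no non-constant meromorphic functions. The examples are obtained by reproducing a non-autonomous system along far apart stretches of the orbits of a single map.
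\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

In \cite{AB} Arosio and Bracci, extending work of Cowen \cite{C} in the disc, showed that every univalent self-map $f$ of the unit ball $\B^q\subset\C^q$ has an essentially unique \emph{model}. This is a complex manifold $\Omega$ containing $\B^q$ as an open subset, together with an automorphism $\psi$ that extends $f$, such that
$$
\Omega=\bigcup_{m\geq0}\psi^{-m}(\B^q).
$$
The manifold $\Omega$ is called the \emph{abstract basin} of $f$. By a theorem of Forn{\ae}ss and Sibony \cite{FS} there is a surjective holomorphic submersion $r\colon\Omega\to\B^k$, for some $0\leq k\leq q$, such that the Kobayashi pseudodistance of $\Omega$ is the pull-back of that of $\B^k$. We call $r$ the \emph{canonical projection}. Recall that a map without fixed points has a dilation $\lambda\in(0,1]$ at its Denjoy--Wolff point, and is called \emph{hyperbolic} if $\lambda<1$ and \emph{parabolic} if $\lambda=1$. Hyperbolic maps have $k\geq1$ \cite{AB}.

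In one variable $\Omega$ is the disc or the plane, and this fact underlies Cowen's theory. The following question from \cite[Section 4]{A} asks for the analogous uniformization in several variables.

\begin{question}
Are the fibres of $r$ biholomorphic to $\C^{q-k}$? Is $\Omega$ biholomorphic to $\B^k\times\C^{q-k}$?
\end{question}

As noted in \cite{A}, the answer is positive for $k\geq q-1$ by \cite{FS}. Under regularity assumptions at the Denjoy--Wolff point, intertwining maps with values in $\C^q$ were found in \cite{BG,Ba}. If $f$ is replaced by a \emph{sequence} of univalent maps, the basin is known to be pathological in general. It can be non-Stein \cite{F76,W}, it can lack non-constant holomorphic functions \cite{BF}, and it can be a Short $\C^q$ \cite{F}, that is, an increasing union of balls with vanishing Kobayashi metric that carries a non-constant bounded plurisubharmonic function. On the other hand, uniformly attracting sequences of automorphisms have basin $\C^q$ \cite{BV}. We prove that iterating a single map gives no protection against these pathologies.

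\begin{theorem}\label{thm:par}
For every $q\geq3$ there is a parabolic univalent self-map of $\B^q$ whose abstract basin carries no non-constant meromorphic function and no non-constant continuous plurisubharmonic function.
\end{theorem}

Here necessarily $k=0$. For the other values of $k$ we have the following two results.

\begin{theorem}\label{thm:hyp}
Let $1\leq k\leq q-2$ and $0<\lambda<1$. There is a hyperbolic univalent self-map of $\B^q$, with dilation $\lambda$ and canonical projection $r\colon\Omega\to\B^k$, such that every holomorphic function on $\Omega$ is constant on the fibres of $r$. In particular $\Omega$ is not Stein.
\end{theorem}

\begin{theorem}\label{thm:short}
Let $1\leq k\leq q-2$. There is a hyperbolic univalent self-map of $\B^q$ with canonical projection $r\colon\Omega\to\B^k$, all of whose fibres are Short $\C^{q-k}$'s.
\end{theorem}

\begin{remark}
Thus for $q\geq3$ each part of the Question has a positive answer for all maps with a given $k$ if and only if $k\geq q-1$. The only pair that remains undecided is $(q,k)=(2,0)$; our method does not reach it.
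\end{remark}

The guiding idea is due to Arosio, Boc Thaler and Peters \cite{ABP}; see also \cite{BT}. They made the non-autonomous basin of \cite{F} appear as a Fatou component of one automorphism of $\C^2$, by arranging that the rescaled passages between consecutive oscillations of an orbit approximate a prescribed sequence of maps. Their tool for prescribing a passage is Runge's theorem, which does not produce self-maps of the ball. We use instead maps that are asymptotic to a hyperbolic automorphism. Composing such a map with a perturbation placed very close to the Denjoy--Wolff point hardly changes it on compact sets, but has a prescribed effect on the asymptotics of its orbits.

The main difficulty is to find a perturbation that destroys polynomial convexity. We use Wermer's polynomial map \cite{We}, as Forn{\ae}ss did in \cite{F76}, and we follow \cite{BF} in forcing more and more points into the hull of a fixed set. However, the perturbation has to be holomorphic along the orbits, so it also acts on all earlier iterates. We control this by making its non-diagonal part vanish to high order along the earlier part of one orbit.

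Theorem \ref{thm:short} is more elementary. It is proved in the appendix by an explicit formula.

\section{Preparatory results}

Let $\Sigma:=\{\zeta\in\C:|\Im\zeta|<\pi/2\}$. We work in the convex domain
$$
\cB=\cB^q:=\{(\zeta,\omega)\in\Sigma\times\C^{q-1}:\|\omega\|^2<\cos\Im\zeta\}.
$$
The map $(\zeta,\omega)\mapsto(e^\zeta,e^{\zeta/2}\omega)$ identifies $\cB$ with the Siegel domain $\{\Re z>\|w\|^2\}$, hence with $\B^q$. For $t\in\R$ the translation $L_t(\zeta,\omega):=(\zeta+t,\omega)$ is an automorphism of $\cB$. For $t>0$ it is hyperbolic with dilation $e^{-t}$.

Convergence of maps is always locally uniform, and we often omit the composition sign. By Montel's and Hurwitz's theorems the univalent self-maps of $\cB$ form a locally compact metrizable space $\mathcal U$. Let $d$ be the Kobayashi distance of $\cB$. Holomorphic self-maps $f$ do not expand $d$, so for any points $y_0,\dots,y_m$ we have
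\begin{equation}\label{shadow}
d(f^m(y_0),y_m)\leq\sum_{j<m}d(f(y_j),y_{j+1}).
\end{equation}

Let $\ell>0$. We say that $f\in\mathcal U$ has \emph{speed $\ell$ at $+\infty$} if for every compact $K\subset\cB$
$$
\sup_{x\in K}d(fL_tx,L_{t+\ell}x)=O(e^{-|t|/2})\quad\text{as }t\to+\infty.
$$
Speed at $-\infty$ is defined in the same way. The next lemma is an elementary case of the constructions of Valiron and Poggi-Corradini; see \cite{A2} for the general theory.

\begin{lemma}\label{lem:koenigs}
\emph{(a)} If $f$ has speed $\ell$ at $+\infty$, then $\tau_f:=\lim_m L_{-m\ell}f^m$ exists and belongs to $\mathcal U$. Moreover $\tau_ff=L_\ell\tau_f$, and $d(f^mx,L_{m\ell}\tau_fx)=O(e^{-m\ell/2})$ locally uniformly in $x$.

\emph{(b)} If $g$ has speed $\ell$ at $-\infty$, then $\kappa_g:=\lim_m g^mL_{-m\ell}$ exists and belongs to $\mathcal U$. Moreover $g\kappa_g=\kappa_gL_\ell$, and $d(\kappa_gL_tx,L_tx)=O(e^{t/2})$ as $t\to-\infty$, locally uniformly in $x$.
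\end{lemma}

\begin{proof}
Let $x$ range over a compact set. Applying \eqref{shadow} to $y_j=L_{t+j\ell}x$ gives
\begin{equation}\label{tail}
d(f^mL_tx,L_{t+m\ell}x)\leq Ce^{-t/2},\qquad t\geq0,\ m\geq0.
\end{equation}
Taking $t=0$ we see that the points $x_m:=L_{-m\ell}f^mx$ stay in a compact set. Hence
$$
d(x_{m+1},x_m)=d(fL_{m\ell}x_m,L_{(m+1)\ell}x_m)=O(e^{-m\ell/2}).
$$
This gives the convergence, its rate and the functional equation. By \eqref{tail} we have $L_{-t}\tau_fL_t\to\id$ as $t\to+\infty$. So $\tau_f$ is non-degenerate, and it is univalent by Hurwitz's theorem.

For (b), note that for $t\leq0$
$$
d(g^{m+1}L_{t-(m+1)\ell}x,g^mL_{t-m\ell}x)\leq d(gL_{t-(m+1)\ell}x,L_{t-m\ell}x)\leq Ce^{(t-m\ell)/2}.
$$
Sum over $m$ and conclude as before.
\end{proof}

Any map $L_t\tau_f$ will be called a \emph{Koenigs map} of $f$. A \emph{passage from $\ell$ to $\ell'$} is a map $g\in\mathcal U$ with speed $\ell$ at $-\infty$ and speed $\ell'$ at $+\infty$. Its \emph{transition maps} are the univalent maps
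$$
T=L_t\,\tau_g\kappa_g\,L_{t'},\qquad t,t'\in\R.
$$
They satisfy $TL_\ell=L_{\ell'}T$. A map in $\mathcal U$ is \emph{$\ell$-fibred} if it has the form $(\zeta,\omega)\mapsto(\zeta+\ell,\Phi_\zeta(\omega))$ with $\Phi_\zeta(0)=0$.

The following lemma takes the place of Runge approximation.

\begin{lemma}\label{lem:glue}
Let $f$ have speed $\ell$ at $+\infty$ and Koenigs map $\tau$. Let $T$ be a transition map of a passage $g$ from $\ell$ to $\ell'$. Then there are maps $f_N\in\mathcal U$ with speed $\ell'$ at $+\infty$, and Koenigs maps $\tau_N$ of $f_N$, such that
$$
f_N\to f,\qquad \tau_N\to T\circ\tau.
$$
If $f$ and $g$ are $\ell$-fibred, then so are the maps $f_N$.
\end{lemma}

\begin{proof}
Conjugating $g$ by a translation conjugates $\tau_g\kappa_g$ by the same translation. We may therefore assume that $\tau=\tau_f$ and $T=\tau_g\kappa_g$. Define
$$
g_N:=L_{N\ell}\,g\,L_{-N\ell},\qquad f_N:=g_N\,L_{-\ell}\,f.
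$$
Since $g_N\to L_\ell$, we have $f_N\to f$. The inequality
$$
d(f_NL_tx,L_{t+\ell'}x)\leq d(L_{-\ell}fL_tx,L_tx)+d(g_NL_tx,L_{t+\ell'}x)
$$
shows that $f_N$ has speed $\ell'$ at $+\infty$. The last assertion of the lemma is clear.

Let $x$ range over a compact set; the constants below do not depend on $x$, $N$ or $m$. Put $M:=\lfloor N/2\rfloor$ and
$$
x_m:=f^mx\quad(m\leq M),\qquad y_m:=L_{N\ell}\,\kappa_g\,L_{(m-N)\ell}\,\tau x\quad(m\geq M).
$$
Note that $y_{m+1}=g_Ny_m$. We estimate how far these points are from forming an $f_N$-orbit.

For $m<M$ the point $z=L_{-\ell}x_{m+1}$ lies in the $L_{m\ell}$-image of a fixed compact set, so
$$
d(f_Nx_m,x_{m+1})=d(g_Nz,L_\ell z)\leq Ce^{-(N-m)\ell/2}.
$$
By Lemma \ref{lem:koenigs}, both $x_M$ and $y_M$ are within $Ce^{-N\ell/4}$ of $L_{M\ell}\tau x$. For $m\geq M$ the same lemma shows that $y_m$ lies in the $L_{t_m}$-image of a fixed compact set, where $t_m=m\ell$ for $m\leq N$ and $t_m=N\ell+(m-N)\ell'$ for $m\geq N$. Hence
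$$
d(f_Ny_m,y_{m+1})\leq d(L_{-\ell}fy_m,y_m)\leq Ce^{-t_m/2}.
$$
The sum of all these errors is $O(e^{-N\ell/4})$. By \eqref{shadow} we get $d(f_N^mx,y_m)\leq Ce^{-N\ell/4}$ for all $m\geq M$.

For $m\geq N$ we have $y_m=L_{N\ell}\,g^{m-N}\kappa_g\tau x$. Applying $L_{-m\ell'}$ and letting $m\to\infty$ we obtain
$$
d(\tau_{f_N}x,L_{N(\ell-\ell')}T\tau x)\leq Ce^{-N\ell/4}.
$$
So we can take $\tau_N:=L_{N(\ell'-\ell)}\tau_{f_N}$.
\end{proof}

Let $U,V\subset\cB$ be open. We say that $T\in\mathcal U$ \emph{links $V$ to $U$} if there is a holomorphic disc $\phi\colon\overline\D\to\cB$ with
$$
\phi(\partial\D)\subset T(U),\qquad\phi(\D)\cap T(V)\neq\emptyset.
$$
In this case $ST$ also links $V$ to $U$ for every $S\in\mathcal U$. Recall that if holomorphic maps $T_n$ converge to a univalent map $T$, then each compact subset of $T(U)$ lies in $T_n(U)$ for large $n$. Thus linking is an open condition on $T$. In particular, if a Koenigs map of $f$ links $V$ to $U$, then so does some iterate of $f$.

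\begin{lemma}\label{lem:liouville}
Let $f\in\mathcal U$ have abstract basin $\Omega\supset\cB$, and let $x,y\in\cB$. Assume that for all neighborhoods $U$ of $x$ and $V$ of $y$ some iterate of $f$ links $V$ to $U$.
\begin{enumerate}
\item If $h$ is continuous and plurisubharmonic on $\Omega$, then $h(y)\leq h(x)$.
\item If $h$ is meromorphic on $\Omega$ and holomorphic near $x$ and $y$, then $h(y)=h(x)$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $f^m$ links $V$ to $U$, then applying $\psi^{-m}$ gives a disc $\phi$ in $\Omega_m:=\psi^{-m}(\cB)$ which has boundary in $U$ and passes through a point $y'\in V$. Now (1) follows from the maximum principle by shrinking $U$ and $V$.

For (2), suppose that $h(x)\neq h(y)$. Choose small balls $U$ and $V$ on which $h$ is holomorphic and has disjoint images. Since $\Omega_m$ is biholomorphic to a ball, we can write $h=F/G$ on $\Omega_m$, with $F,G$ holomorphic and coprime at every point. The function $E:=F-h(y')G$ has no zeros on the simply connected set $U$. So $E\circ\phi$ has winding number zero on $\partial\D$, and hence no zeros in $\D$. This contradicts $E(y')=0$.
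\end{proof}

\section{Proof of Theorems \ref{thm:par} and \ref{thm:hyp}}

Both theorems rest on the following proposition, which will be proved in Section \ref{sec:prop}.

\begin{proposition}\label{prop:link}
Let $q\geq3$, let $\ell>0$, and let $U,V\subset\cB$ be non-empty open sets.
\begin{enumerate}
\item[(a)] Assume that for some $t\in\R$ both $U$ and $V$ meet $\{\zeta=t\}$. Then there is an $\ell$-fibred passage from $\ell$ to $\ell$ with a transition map that links $V$ to $U$.
\item[(b)] Assume that $\ell\leq1$. Then there are $\ell'\in(0,\ell)$, a transition map $T_1$ of a passage from $\ell$ to $\ell'$, and transition maps $T_2,T_3$ of passages from $\ell'$ to $\ell'$, such that $T_3T_2T_1$ links $V$ to $U$.
\end{enumerate}
\end{proposition}

Fix a countable basis $\mathcal V$ of non-empty open subsets of $\cB$.

\begin{proof}[Proof of Theorem \ref{thm:par}]
Let $\mathcal A\subset\mathcal U$ be the set of maps that have some speed $\ell\leq1$ at $+\infty$; it contains $L_1$. Its closure $\mathcal X$ in $\mathcal U$ is locally compact, hence a Baire space. For $U,V\in\mathcal V$ let $\mathcal G(U,V)$ be the open set of those $f\in\mathcal X$ for which some iterate links $V$ to $U$.

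We claim that $\mathcal G(U,V)$ is dense. Let $f\in\mathcal A$ have Koenigs map $\tau$. Proposition \ref{prop:link}(b), applied to $\tau(U)$ and $\tau(V)$, gives transition maps such that $T_3T_2T_1\tau$ links $V$ to $U$. Using Lemma \ref{lem:glue} three times we find $\tilde f\in\mathcal A$ arbitrarily close to $f$, with a Koenigs map arbitrarily close to $T_3T_2T_1\tau$. This Koenigs map links $V$ to $U$, so $\tilde f\in\mathcal G(U,V)$. The claim follows.

The maps $f\in\mathcal X$ with $\sup_md(f^m(0),0)=\infty$ form a $G_\delta$ set, which is dense because it contains $\mathcal A$. By Baire's theorem one of these maps $f$ lies in all the sets $\mathcal G(U,V)$. It has no fixed point, and Lemma \ref{lem:liouville} applies to all $x,y\in\cB$.

Let $h$ be a meromorphic or a continuous plurisubharmonic function on $\Omega$. By the lemma each function $h\circ\psi^{-m}$ is constant on $\cB$, so $h$ is constant. In particular $r$ is constant. Thus $k=0$ and $f$ is not hyperbolic.
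\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:hyp}]
Put $\ell:=-\log\lambda$, and assume first that $k=1$. Let $\mathcal A$ now be the set of $\ell$-fibred maps with speed $\ell$ at $+\infty$. Its closure $\mathcal X$ in $\mathcal U$ consists of $\ell$-fibred maps. Consider the pairs $U,V\in\mathcal V$ that meet a common set $\{\zeta=t\}$ with $t\in\R$. For $f\in\mathcal A$ the map $\tau_f$ preserves the coordinate $\zeta$, so Proposition \ref{prop:link}(a) applies to $\tau_f(U)$ and $\tau_f(V)$. As above, Lemma \ref{lem:glue} and Baire's theorem give a map
$$
f(\zeta,\omega)=(\zeta+\ell,\Phi_\zeta(\omega))
$$
in $\mathcal X$ such that for each of these pairs some iterate of $f$ links $V$ to $U$.

A holomorphic function $h$ on $\Omega$ is the same thing as a sequence of holomorphic functions $h_m=h\circ\psi^{-m}$ on $\cB$ with $h_{m+1}\circ f=h_m$. By Lemma \ref{lem:liouville} we have $h_m(t,\omega)=h_m(t,0)$ for all real $t$. By the identity principle $h_m$ does not depend on $\omega$.

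For general $k$, take the map $f$ just constructed in dimension $q-k+1\geq3$. The Schwarz lemma gives $\|\Phi_\zeta(\omega)\|\leq\|\omega\|$. Therefore
$$
F(\zeta,\xi,\omega):=(\zeta+\ell,\xi,\Phi_\zeta(\omega)),\qquad\xi\in\C^{k-1},
$$
is a univalent self-map of $\cB^q$. Let $h_m$ be holomorphic functions with $h_{m+1}\circ F=h_m$. For each multi-index $\nu$, the functions $\partial_\xi^\nu h_m(\zeta,0,\omega)$ satisfy the same relation with respect to $f$, so they do not depend on $\omega$. Hence neither does $h_m$.

The map $(\zeta,\xi,\omega)\mapsto(\zeta,\xi)$ intertwines $F$ with $L_\ell$, so it extends to a surjective submersion $\pi$ from the abstract basin of $F$ onto $\cB^k$. We have shown that all holomorphic functions, and in particular the components of $r$, are constant on the fibres of $\pi$. Conversely $\pi$ is constant on the fibres of $r$, because $\cB^k$ is Kobayashi hyperbolic. So $\pi$ is the canonical projection.

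Finally, the dilation of a map without fixed points is determined by $\lim_m d(F^m(0),0)/m$, see \cite{AB}. Since $F^m(0)=L_\ell^m(0)$, the map $F$ is hyperbolic with dilation $e^{-\ell}=\lambda$.
\end{proof}

\section{Proof of Proposition \ref{prop:link}}\label{sec:prop}

The passages will be built from the function
$$
p(\zeta):=\frac1{\cosh(\zeta/2)}.
$$
On $\Sigma$ the modulus $|p|$ is comparable to $e^{-|\Re\zeta|/2}$, and a direct computation gives
\begin{equation}\label{p}
|p|\leq\sqrt2,\qquad|p|\leq\sqrt2\,\Re p,\qquad|\tanh(\zeta/2)|\leq1,\qquad|p'|\leq\tfrac12|p|.
\end{equation}

\subsection*{Proof of (a)}
After conjugating by a translation and by a unitary map in $\omega$, we may assume that there are points
$$
(0,u_0,v_0,\omega_0')\in U,\qquad(0,u_1,v_0,\omega_0')\in V,\qquad u_0\neq u_1,
$$
where we write $\omega=(u,v,\omega')\in\C\times\C\times\C^{q-3}$. The constants $C,C_1,C_2$ below depend only on $\ell$. Define
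$$
a:=e^{-p},\qquad b:=1-p^2=\tanh^2(\zeta/2),\qquad\chi_1:=e^{-\zeta^2}\,\frac{\sin(\pi\zeta/\ell)}{\pi\zeta/\ell}.
$$
The only zero of $b$ in $\Sigma$ is a double zero at the origin, where $\chi_1=1+O(\zeta^2)$. Also $|\chi_1|\leq C|p|$ on $\Sigma$. Outside a bounded part of $\Sigma$ we have $|\chi_1|\leq1/2$, and on that bounded part $\Re p$ has a positive lower bound. So we can fix $A\geq1$ such that $|\chi_1^je^{-Ap}|\leq1/2$ on $\Sigma$ for $j=1,2,3$.

For an integer $n\geq1$ put
$$
\chi:=\chi_1^n,\qquad\eta:=e^{-nAp},\qquad c:=\frac{1-\chi^2}{b}.
$$
These functions are holomorphic on $\Sigma$, and
\begin{equation}\label{small}
|\chi^j\eta|\leq2^{-n}\min\{1,C|p|\},\qquad j=1,2,3.
\end{equation}
For $0<s<1$ consider the following variant of Wermer's map:
$$
\Psi(u,v)=(\Psi_1,\Psi_2):=\Big(bu+\chi v,\ cv+\frac{\chi}{s}\,u\,(bu+2\chi v-s)\Big),
$$
where all coefficients are evaluated at $\zeta$. Set
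$$
\Phi_\zeta(u,v,\omega'):=\big(a\Psi_1(u,\eta v),\ \eta\Psi_2(u,\eta v),\ a\omega'\big),\qquad g(\zeta,\omega):=(\zeta+\ell,\Phi_\zeta(\omega)).
$$
We will choose first $s$ and then $n$.

\medskip
Claim 1: {\it For fixed $s$ and large $n$, the map $g$ is an $\ell$-fibred passage from $\ell$ to $\ell$.}

Since $bc+\chi^2=1$, we have the identity
$$
b\Psi_2+\chi\Psi_1-\frac\chi s\Psi_1^2=v-\frac{\chi^3}{s}v^2.
$$
Hence on the set $\{|\chi^3v|<s/2\}$ the value $\Psi(u,v)$ determines $v$. If $b\neq0$, then $\Psi_1$ determines $u$. If $b=0$, then $\chi=1$, and $\Psi_2=cv-u(1-2v/s)$ determines $u$. By \eqref{small} it follows that $\Phi_\zeta$ is injective on $\B^{q-1}$ as soon as $2^{-n}\leq s/2$.

Write $\Phi_\zeta=D_\zeta+R_\zeta$, where $D_\zeta:=\operatorname{diag}(ab,c\eta^2,a,\dots,a)$. Then
$$
R_\zeta(\omega)=\chi\eta\,\big(av,\ s^{-1}u(bu+2\chi\eta v-s),\ 0\big).
$$
Using $|a|,|b|,|\chi\eta|\leq1$ we get
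\begin{equation}\label{R}
\|R_\zeta(\omega)\|\leq5|\chi\eta|/s,\qquad\|\omega\|<1.
\end{equation}
On $\Sigma\cap\{|\zeta|\geq1\}$ both $|1/b|$ and $|(1-\chi^2)\eta|$ are at most $1+C|p|$. By \eqref{p}, for large $n$ we have on this set
$$
|c\eta^2|\leq e^{2C|p|-nA\Re p}\leq|a|.
$$
The maximum principle, applied to $c\eta^2/a$, extends the inequality to $|\zeta|\leq1$. Thus $\|D_\zeta\|\leq|a|\leq1-|p|/C$ on $\Sigma$.

Together with \eqref{small} and \eqref{R} this shows that $\Phi_\zeta(\B^{q-1})\subset\B^{q-1}$ for all $\zeta\in\Sigma$ when $n$ is large. By the Schwarz lemma $\|\Phi_\zeta(\omega)\|\leq\|\omega\|$, so $g\in\mathcal U$. For fixed $s$ and $n$ we have $\Phi_\zeta-\id=O(|p|)$ on $\B^{q-1}$ as $\Re\zeta\to\pm\infty$, which proves the claim.

\medskip
We have $\kappa_g(\zeta,\omega)=(\zeta,\Lambda_\zeta(\omega))$, where
$$
\Lambda_\zeta=\lim_{m\to\infty}\Phi_{\zeta-\ell}\circ\dots\circ\Phi_{\zeta-m\ell}.
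$$
We compare this map with the diagonal matrix
$$
\Delta_\zeta:=\prod_{j\geq1}D_{\zeta-j\ell}=\operatorname{diag}(\alpha,\delta_n,\alpha',\dots,\alpha').
$$
On the disc $|\zeta|\leq\rho_0:=\min\{1,\ell/2\}$ the functions $\alpha$ and $\alpha'$ are holomorphic, have no zeros, and do not depend on $s$ or $n$. Moreover $|\delta_n|\leq1$.

\medskip
Claim 2: {\it There is $\rho\in(0,\rho_0]$, depending only on $\ell$, such that for each fixed $s$ the maps $\tilde\kappa_n(\zeta,\omega):=(\zeta,\Delta_\zeta^{-1}\Lambda_\zeta(\omega))$ converge to the identity on $\cB\cap\{|\zeta|<\rho\}$ as $n\to\infty$.}

Let $|\zeta|<\rho\leq\rho_0$. Since $\chi_1$ vanishes at the points $-j\ell$ and has Gaussian decay,
$$
|\chi_1(\zeta-j\ell)|\leq C_1\rho\,e^{-j},\qquad j\geq1.
$$
Assume that $C_1\rho\leq1$. Then $|\chi(\zeta-j\ell)|\leq(C_1\rho)^ne^{-j}$. The maps $\Phi_{\zeta-j\ell}$ preserve the unit ball, and the matrices $D_{\zeta-j\ell}$ have norm at most one. So a telescoping sum and \eqref{R} give
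$$
\|\Lambda_\zeta(\omega)-\Delta_\zeta\omega\|\leq\frac5s\sum_{j\geq1}|\chi(\zeta-j\ell)|\leq\frac5s(C_1\rho)^n.
$$
On the other hand, since $|b|\leq1$,
$$
|\delta_n(\zeta)|\geq\prod_{j\geq1}(1-e^{-2j})\cdot\exp\Big(-2nA\sum_{j\geq1}|p(\zeta-j\ell)|\Big).
$$
Hence $\|\Delta_\zeta^{-1}\|\leq e^{C_2n}$ for some $C_2>0$. It suffices to take $\rho$ with $C_1\rho\,e^{C_2}<1$.

\medskip
Claim 3: {\it If $s$ is small and $n$ is large, then $g\kappa_g$ links $V$ to $U$.}

Choose $0<\epsilon<\rho$ such that $(\zeta,u_0,v_0,\omega'_0)\in U$ for $|\zeta|\leq\epsilon$, and consider the punctured disc
$$
\gamma(\zeta):=\Big(\zeta,\ u_0+\frac{s}{\alpha b},\ v_0,\ \omega_0'\Big),\qquad0<|\zeta|\leq\epsilon.
$$
For small $s$ it maps the circle $|\zeta|=\epsilon$ into $U$. Since $\alpha b$ is non-constant and vanishes at the origin, the equation $\alpha b=s/(u_1-u_0)$ has a solution $\zeta_*\neq0$ that tends to $0$ with $s$. So for small $s$ we also have $|\zeta_*|<\epsilon$ and $\gamma(\zeta_*)=(\zeta_*,u_1,v_0,\omega_0')\in V$. Fix such an $s$.

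Let $\gamma_n$ be defined like $\gamma$, with $s$ replaced by the function
$$
s_n:=s-2\chi\eta\,\delta_nv_0.
$$
By \eqref{small} we have $s_n\to s$ uniformly. By Claim 2, for large $n$ the map $\gamma_n$ sends the circle $|\zeta|=\epsilon$ into $\tilde\kappa_n(U\cap\{|\zeta|<\rho\})$, and $\zeta_*$ into $\tilde\kappa_n(V\cap\{|\zeta|<\rho\})$. Applying $\Delta_\zeta$ we find that
$$
\Gamma(\zeta):=(\zeta,u,v,\alpha'\omega_0'),\qquad u:=\alpha u_0+\frac{s_n}b,\quad v:=\delta_nv_0,
$$
sends the circle into $\kappa_g(U)$ and $\zeta_*$ into $\kappa_g(V)$.

The formula for $g$ is polynomial in $\omega$, so $\phi:=g\circ\Gamma$ is defined for $0<|\zeta|\leq\epsilon$. The function $u$ has a pole at the origin, but $bu$ is holomorphic there, and
$$
bu+2\chi\eta v-s=\alpha b\,u_0.
$$
Therefore
$$
\Psi(u,\eta v)=\Big(bu+\chi\eta v,\ c\eta v+\frac\chi s\,(bu)\,\alpha u_0\Big)
$$
is holomorphic at the origin, and so is $\phi$. The boundary of the disc $\phi$ lies in $g\kappa_g(U)$. Since $\cB$ is convex, the whole disc lies in $\cB$. As $\phi(\zeta_*)\in g\kappa_g(V)$, the claim is proved.

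\medskip
It follows that the transition map $L_\ell\tau_g\kappa_g=\tau_g\,g\kappa_g$ links $V$ to $U$. This proves (a).

\subsection*{Proof of (b)}
We reduce to (a) by moving a point of $U$ and a point of $V$ into $\{\zeta=0\}$. The first passage does this approximately.

\begin{lemma}\label{lem:slow}
For $0<\ell'<\ell\leq1$ there is a passage from $\ell$ to $\ell'$ with a transition map $(\zeta,\omega)\mapsto(\theta_{\ell'}(\zeta),\omega)$, such that $\theta_{\ell'}\to0$ as $\ell'\to0$.
\end{lemma}

\begin{proof}
Let
$$
E(\zeta):=\zeta+\ell'+\frac{\ell-\ell'}{1+e^\zeta}.
$$
For $\zeta\in\Sigma$ the imaginary part of $(1+e^\zeta)^{-1}$ has sign opposite to that of $\Im\zeta$, and modulus at most $|\Im\zeta|/2$. Hence $|\Im E(\zeta)|\leq|\Im\zeta|$. Moreover $|E'-1|\leq|p|^2/4\leq1/2$, so $E$ is injective on $\Sigma$ and increasing on $\R$. Thus $(E(\zeta),\omega)$ is a passage from $\ell$ to $\ell'$.

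It has a transition map $(\theta_{\ell'}(\zeta),\omega)$, where $\theta_{\ell'}\colon\Sigma\to\Sigma$ is real and increasing on $\R$, with $\theta_{\ell'}(0)=0$ and $\theta_{\ell'}(\ell)=\ell'$. These functions form a normal family. Any limit as $\ell'\to0$ vanishes on $[0,\ell]$, hence identically.
\end{proof}

The second passage removes the remaining error. Write $\pi_1(\zeta,\omega):=\zeta$, and for $\mu\in\D^2$ put $Q_\mu(\omega):=\mu_1\omega_1^2+\mu_2\omega_2^2$.

\begin{lemma}\label{lem:bend}
For $0<\ell'\leq1$ and $\mu\in\D^2$ there is a passage from $\ell'$ to $\ell'$ with a transition map $T_{\ell',\mu}$, depending holomorphically on $\mu$, such that $T_{\ell',\mu}(0)=0$ and
$$
\pi_1T_{\ell',\mu}(0,\omega)=\sigma_{\ell'}Q_\mu(\omega)+O(\|\mu\|^2)\quad\text{as }\mu\to0.
$$
Here $\sigma_{\ell'}>0$ and $\liminf_{\ell'\to0}\sigma_{\ell'}>0$.
\end{lemma}

\begin{proof}
Define
$$
g(\zeta,\omega):=\big(\zeta+\ell'+\ell'p(\zeta)Q_\mu(\tilde\omega),\ \tilde\omega\big),\qquad\tilde\omega:=e^{-\ell'p(\zeta)}\omega.
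$$
Since $|\ell'p'Q_\mu(\tilde\omega)|<1$ and $\Sigma$ is convex, the image determines $\zeta$, and then $\omega$. So $g$ is injective. Put $\delta:=\ell'p\,Q_\mu(\tilde\omega)$. By \eqref{p},
$$
\|\tilde\omega\|^2+|\delta|\leq e^{-2\ell'\Re p}(1+\ell'|p|)\|\omega\|^2\leq\|\omega\|^2<\cos\Im\zeta.
$$
As $\cos\Im\zeta\leq\pi/2-|\Im\zeta|$, this gives $\zeta+\delta\in\Sigma$. It also gives $\|\tilde\omega\|^2<\cos\Im(\zeta+\delta)$. Hence $g$ is a passage from $\ell'$ to $\ell'$. Let
$$
T_{\ell',\mu}:=\tau_g\kappa_g=\lim_{m\to\infty}L_{-m\ell'}\,g^{2m}\,L_{-m\ell'}.
$$
The maps under the limit fix the origin and are holomorphic in $\mu$. By Vitali's theorem the convergence is locally uniform on $\D^2\times\cB$.

For $\mu=0$ the map $g$ acts on $\zeta$ as a translation. Differentiating in $\mu$ at $\mu=0$ we therefore obtain the stated expansion, with
$$
\sigma_{\ell'}=\sum_{j\in\Z}\ell'p(j\ell')\exp\Big(-2\sum_{i\leq j}\ell'p(i\ell')\Big)\geq Se^{-2S},\qquad S:=\sum_{j\in\Z}\ell'p(j\ell').
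$$
Finally $S\to\int_\R p=2\pi$ as $\ell'\to0$.
\end{proof}

Choose $x=(\zeta_x,\omega_x)\in U$ and $y=(\zeta_y,\omega_y)\in V$ such that the linear map
$$
\mu\mapsto(Q_\mu(\omega_x),Q_\mu(\omega_y))
$$
is invertible. This holds for generic points because $q\geq3$. Define holomorphic maps $G_{\ell'}\colon\D^2\to\C^2$ by
$$
G_{\ell'}(\mu):=\Big(\pi_1T_{\ell',\mu}(\theta_{\ell'}(\zeta_x),\omega_x),\ \pi_1T_{\ell',\mu}(\theta_{\ell'}(\zeta_y),\omega_y)\Big).
$$
The maps $(\mu,z)\mapsto T_{\ell',\mu}(z)$ form a normal family, so they converge along some sequence $\ell'\to0$. By Lemmas \ref{lem:slow} and \ref{lem:bend}, along this sequence $G_{\ell'}$ converges to a map that vanishes at $\mu=0$ and has invertible differential there. Hence $G_{\ell'}(\mu)=0$ for some small $\ell'$ and some $\mu\in\D^2$.

Let $T_1$ be the transition map of Lemma \ref{lem:slow} for this $\ell'$, and let $T_2:=T_{\ell',\mu}$. The open sets $T_2T_1(U)$ and $T_2T_1(V)$ both meet $\{\zeta=0\}$. Applying (a) to them, with speed $\ell'$, gives $T_3$. This completes the proof of Proposition \ref{prop:link}.

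\section{Appendix: Short fibres and the plurisubharmonic method}

We prove Theorem \ref{thm:short}. The fibre maps below are of the type introduced in \cite{F}. The superexponential contraction that they require is supplied by the factor $e^{-z}$ along the orbits of $z\mapsto4z$. The plurisubharmonic function is constructed as in \cite{F,ABP}.

\begin{proof}[Proof of Theorem \ref{thm:short}]
Let $m:=q-k\geq2$, and realize the ball as
$$
\mathcal D:=\{(z,\xi,w)\in\C\times\C^{k-1}\times\C^m:\Re z>1+\|\xi\|^2+\|w\|^2\}.
$$
Consider the automorphisms of $\C^m$ given by
$$
H_z(u):=(u_1^2+e^{-z}u_2,\ e^{-z}u_3,\dots,e^{-z}u_m,\ e^{-z}u_1),
$$
and define
$$
f(z,\xi,w):=(4z,\ 2\xi,\ H_z(w/z)).
$$
On $\mathcal D$ we have $\|w/z\|<1/2$, and thus $\|H_z(w/z)\|<1$. It follows that $f(\mathcal D)\subset\mathcal D$. The map $f$ is hyperbolic with dilation $1/4$, since it acts by $z\mapsto4z$ on $\{\xi=0,\,w=0\}$.

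The same formula defines an automorphism of $Z\times\C^m$, where $Z:=\{\Re z>\|\xi\|^2\}\cong\B^k$. Therefore
$$
\Omega=\bigcup_{n\geq0}f^{-n}(\mathcal D)\subset Z\times\C^m,
$$
and $\Omega$ projects onto $Z$.

Fix $(z,\xi)\in Z$, let $Y\subset\C^m$ be the fibre of $\Omega$ over this point, and write $f^n(z,\xi,w)=(z_n,\xi_n,w^{(n)})$. Then $Y$ is the increasing union of the biholomorphic images of balls
$$
Y_n:=\{w:\|w^{(n)}\|^2<4^n(\Re z-\|\xi\|^2)-1\}.
$$
The radii tend to infinity, while $\|w^{(n)}\|<1$ on $Y_{n-1}$. Hence the Kobayashi metric of $Y$ vanishes. As in the proof of Theorem \ref{thm:hyp}, it follows that $\Omega\to Z$ is the canonical projection.

Put $M_n:=\max\{\|w^{(n)}\|,e^{-\Re z_n/2}\}$. On $Y_n$ we have
$$
\|w^{(n+1)}\|\leq\|w^{(n)}\|^2+e^{-\Re z_n},
$$
so that $M_{n+1}\leq2M_n^2$. The plurisubharmonic functions $2^{-n}\log(2M_n)$ are thus eventually decreasing on each $Y_j$. Their limit $h$ satisfies $h\leq0$ on $Y$ and $h(0)=-\infty$.

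It remains to see that $h\not\equiv-\infty$. Let $B:=\sum_{j\geq0}2^{-j}\big|\log(2|z_j|^2)\big|$. Choose $N$ so large that $\Re z_n\geq2^nB$ for all $n\geq N$, and that the point $w$ with $w^{(N)}=(1,0,\dots,0)$ lies in $Y_N$. Define
$$
\epsilon_N:=1,\qquad\epsilon_{n+1}:=\frac{\epsilon_n^2}{2|z_n|^2}.
$$
Then $\epsilon_{n+1}\geq e^{-2^nB}\geq e^{-\Re z_n}$ for $n\geq N$. If $|w_1^{(n)}|\geq\epsilon_n$, it follows that
$$
|w_1^{(n+1)}|\geq\frac{\epsilon_n^2}{|z_n|^2}-e^{-\Re z_n}\geq\epsilon_{n+1}.
$$
By induction $h(w)\geq-B$. Hence $e^h$ is a non-constant bounded plurisubharmonic function on $Y$, and $Y$ is a Short $\C^m$.
\end{proof}

\end{document}
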